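\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bn}{\mathbf n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\scal}[1]{\left\langle#1\right\rangle}

\title[Rozansky-Witten invariants of monopole spaces]
{Rozansky-Witten invariants of the moduli spaces of magnetic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n^0$ be the reduced moduli space of $\SU(2)$-monopoles of charge $n$, a
complete non-compact hyperk\"ahler manifold of dimension $4n-4$. Its
Rozansky-Witten invariants are expected to govern the Casson invariant for the
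group $\SU(n)$.

We prove that the curvature integrals defining them converge absolutely, for
every $n$ and every closed Jacobi diagram. We then calculate them for all closed
polywheels, that is, we calculate all Chern numbers of $M_n^0$. With
$s_{2k}=(2k)!\,\mathrm{ch}_{2k}$ and $k_1+\dots+k_r=n-1$, the result is
$$\int_{M_n^0}s_{2k_1}\cdots s_{2k_r}
=(-1)^{n-1}\,2^r\,n^{r-2}\prod_{i=1}^r\binom{2k_i}{k_i}.$$
In particular, the Gauss-Bonnet formula holds on $M_n^0$, and all monomials in
the even Chern classes have positive integral. We also show that these numbers
are the leading coefficients of Frohman's $\SU(n)$ Casson invariants of fibred
knots.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hyperk\"ahler manifold $M$ of dimension $4k$ and a vertex-oriented trivalent
graph $\Gamma$ with $2k$ vertices determine a differential form of top degree on
$M$, which is a polynomial in the curvature tensor. Its integral $b_\Gamma(M)$
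is the invariant of L.~Rozansky and E.~Witten~\cite{RW}. For compact $M$ it can
be studied by complex geometry. Following the thesis of J.~Sawon~\cite{Sawon},
M.~Nieper-Wi\ss kirchen~\cite{NW} showed how to calculate it on the Hilbert
schemes of points on a K3 surface and on the generalised Kummer varieties,
whenever $\Gamma$ is a polynomial in closed polywheels.

The examples from which the theory arose, however, are not compact. The reduced
moduli space $M_n^0$ of $\SU(2)$-monopoles of charge $n$ is the space of vacua
of a three-dimensional gauge theory with group $\SU(n)$ (see~\cite{CH}). Its
Rozansky-Witten theory should therefore produce the $\SU(n)$ Casson invariant
(see~\cite{RW,HT}). For the Atiyah-Hitchin manifold $M_2^0$ there is one
integral, which is calculated in~\cite{RW}. As far as we know, neither the
convergence nor the values of the integrals have been established for general
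$n$. The methods for compact manifolds do not apply, as $M_n^0$ is an affine
variety, and the curvature does not tend to zero at infinity once $n\ge3$.

In this article we prove that all the integrals $b_\Gamma(M_n^0)$ converge
absolutely (Theorem~\ref{thm:conv}). Our main result is their value on the
closed polywheels (Theorem~\ref{thm:main}). It can be put as follows, where
$\pm x_1,\dots,\pm x_{n-1}$ are the Chern roots of $M_n^0$:
\begin{quote}
The integral over $M_n^0$ of a characteristic form of top degree is obtained by
substituting $-4\sin^2(\pi k/n)$ for $x_k^2$ and dividing by $n^2$.
\end{quote}
The Chern numbers thus have the signs which are conjectured for compact
irreducible hyperk\"ahler manifolds (see~\cite{OSV}). The formula also confirms
the expected relation with the Casson invariants of fibred knots, in leading
order and for all $n$ (Corollary~\ref{cor:casson}).

The idea is to localise with respect to the rotations about an axis. There is
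only one fixed point, but there are further contributions from infinity, where
the monopole breaks into clusters strung along the axis. We show that these are
constant multiples of products of the integrals for smaller charges. The
constants need not be calculated. They are determined by the fact that a form of
too small degree has integral zero, and the resulting algebraic problem is
solved by the Toda equation.

Localisation at collinear configurations is familiar from the physics of
wall-crossing~\cite{MPS}, and the relation we obtain has the shape of the
recursion of M.~Atiyah and R.~Bott~\cite{AB}. Asymptotic expansions of the
monopole metric in various regions can be found in~\cite{GM,Bclusters,KS}. We do
not use them. We need only rough estimates, but these have to hold on the whole
moduli space, and we derive them from the compactness theorem of C.~Taubes.

Two things are not proved here. We do not claim that the integrals
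$b_\Gamma(M_n^0)$ satisfy the IHX relation, to which infinity might contribute,
and we evaluate them only on polywheels.

Section~\ref{sec:prel} contains the algebra and our conventions for equivariant
forms. Section~\ref{sec:mono} gives the estimates for curvature and volume.
Convergence is proved in section~\ref{sec:rw}. The last section contains the
calculation and its consequences.

\section{Preliminaries}
\label{sec:prel}

\subsection{A sum over partitions}

We grade $\R[[g_1,g_2,\dots]]$ by giving $g_j$ the weight $j$. The \emph{order}
of a series is the least weight occurring in it. We set
$$G(y):=1+\sum_{j\ge1}g_jy^j,\qquad
p_n:=\prod_{k=1}^nG\bigl((k-\tfrac12)^2\bigr).$$
For a Young diagram $\lambda$, let $|\lambda|$ be its size and $H_\lambda$ the
product of its hook lengths, and let $c(\square)$ denote the content of a box.
With $r(a):=G(a^2)$ we put
$$u(a):=\log\sum_\lambda\frac{q^{|\lambda|}}{H_\lambda^2}
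\prod_{\square\in\lambda}r(a+c(\square)),\qquad
u(\tfrac12)=:\sum_{n\ge1}L_nq^n.$$

\begin{lem}
\label{lem:toda}
The series $L_n$ has order $n-1$. Its component of weight $n-1$ is the
coefficient of $y^{n-1}$ in
$n^{-3}\prod_{k=1}^{n-1}G\bigl(4y\sin^2(\pi k/n)\bigr)$.
\end{lem}

\begin{proof}
Let $D:=q\,\partial_q$. The sum over $\lambda$ is a hypergeometric tau function
(see~\cite{OS}), so it satisfies the Toda equation
$$D^2u(a)=q\,r(a)\exp\bigl(u(a+1)-2u(a)+u(a-1)\bigr).$$
Call $2j-i$ the defect of a monomial of weight $j$ and of degree $i$ in $a$. By
induction, the coefficient of $q^n$ in $u$ contains only monomials of defect at
least $2n-2$. Those of defect exactly $2n-2$ form a series $u^0$ with
$D^2u^0=q\,r(a)\exp(\partial_a^2u^0)$. Hence $L_n$ has order at least $n-1$, and
its component of weight $n-1$ is the coefficient of $q^n$ in $u^0(0)$.

The series $y:=D^2u^0$ and $v:=a+D\partial_au^0$ are the unique solution of
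$$D\log y=\partial_av,\qquad Dv=\partial_ay,\qquad
y=q\,r(a)+O(q^2),\qquad v=a+O(q).$$
Let $A(v,y)$ and $B(v,y)$ be the coefficients of $w^0$ and $w^{-1}$ in
$\log r(v+w+y/w)$. Then $y\partial_yA=\partial_vB$ and
$\partial_yB=\partial_vA$. Inverting the Jacobian matrix, we see that the
equations $\log q=\log y-A$ and $a=v-B$ define this solution. For $a=0$ we have
$v=0$ by parity, so
$$y=q\exp\sum_{j\ge1}\binom{2j}{j}l_jy^j,\qquad\text{where }
\log G(y)=\sum_{j\ge1}l_jy^j.$$
By Lagrange inversion, the coefficient of $q^n$ in $y$ is $1/n$ times that of
$y^{n-1}$ in $\exp\sum_jn\binom{2j}{j}l_jy^j$. Finally,
$\sum_{k=1}^{n-1}(2\sin(\pi k/n))^{2j}=n\binom{2j}{j}$ for $1\le j<n$.
\end{proof}

\begin{prop}
\label{prop:unique}
Let $J$ be a real linear combination of the products $p_{n_0}\cdots p_{n_j}$ with
$n_0+\dots+n_j=n$, in which $p_n$ has the coefficient $1/n!^2$. If $J$ has order
at least $n-1$, then $J=L_n$.
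\end{prop}

\begin{proof}
A diagonal hook of $\lambda$ with arm $k$ and leg $l$ contributes the factor
$p_{k+1}p_l$ to the product at $a=\frac12$, where $p_0=1$. So $L_n$ is a linear
combination as in the statement. By induction, $J-L_n$ is a linear combination of
products $L_{n_0}\cdots L_{n_j}$ with $j\ge1$.

By Lemma~\ref{lem:toda}, the lowest component of $L_1$ is $1$. For $m\ge2$, that
of $L_m$ is a polynomial in $g_1,\dots,g_{m-1}$ in which $g_{m-1}$ occurs. The
lowest components of the products belonging to different partitions of $n$ are
therefore linearly independent. They have weight $n-1-j<n-1$, so all
coefficients vanish.
\end{proof}

\subsection{Equivariant forms}

Let $X$ generate a holomorphic circle action on a complex manifold. We write
$d_X$ for the equivariant differential on invariant forms, at a fixed real value
of the equivariant parameter (see~\cite{BGV}). The value is chosen so that the
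equivariant Chern roots at a fixed point are the weights. If $\alpha$ is
$d_X$-closed with compact support and the fixed points are isolated, the
localisation formula then says that $\int\alpha$ is the sum over the fixed points
of the value of $\alpha$ divided by the product of the tangent weights.

Let $\theta$ be the one-form dual to $X$ for an invariant metric. Away from the
fixed points, $d_X\theta$ is invertible and $d_X(\theta/d_X\theta)=1$.

\begin{defn}
A \emph{cut-off form} on a representation with positive weights is a
$d_X$-closed form with compact support which equals $1$ near the origin.
\end{defn}

An example is $\kappa+d\kappa\wedge\theta/d_X\theta$ for a radial bump function
$\kappa$ (see~\cite{Paradan}). The difference of two cut-off forms $P,P'$ is
$d_X$ of the compactly supported form $(P-P')\theta/d_X\theta$.

\section{Monopole moduli spaces}
\label{sec:mono}

\subsection{Definition and general properties}

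Our references are~\cite{AH} and~\cite{JT}. We identify $\mathfrak{su}(2)$ with
$\R^3$ and its cross product. A \emph{monopole of charge $n$} is a solution of
$*F_A=d_A\Phi$ on $\R^3$ with $|\Phi|\to1$ at infinity and
$\int|d_A\Phi|^2=4\pi n$. We view it as the anti-self-dual connection
$\bA=A+\Phi\,dx_0$ on $\R^4$, with curvature $F$ and covariant derivatives
$\nabla_0=[\Phi,\cdot],\nabla_1,\nabla_2,\nabla_3$. All fields are independent of
$x_0$.

Let $\Delta:=-\sum\nabla_i^2$. For a decaying section $u$ we denote by
$\Delta^{-1}u$ the solution which tends to zero at infinity. By Kato's
inequality, it is bounded by the Newton potential of $|u|$.

The quaternions act on one-forms by $I_0=1$, by
$I_1(a_0,a_1,a_2,a_3)=(-a_1,a_0,-a_3,a_2)$, and cyclically in the indices
$1,2,3$. We write $I:=I_3$. For one-forms with values in $\mathfrak{su}(2)$ we set
$$\cD a:=\bigl(d_\bA^*(I_ia)\bigr)_{0\le i\le3},\qquad
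m_i(a,b):=\sum_k[a_k,(I_ib)_k].$$
Then $\cD\cD^*=\Delta$, and $m_1,m_2,m_3$ are symmetric. If $\cD a=0$, then
\begin{equation}
\label{eq:weitz}
\Delta(a(v))=2m_0(\iota_vF,a)\qquad(v\in\R^4).
\end{equation}
We write $\cD_0$ for the analogue of $\cD$ on real one-forms. It has a fundamental
solution which is homogeneous of degree $-2$.

The $L^2$-kernel $\cT$ of $\cD$ has dimension $4n$. It is the tangent space of the
moduli space $M_n$ of framed monopoles, which is a complete connected
hyperk\"ahler manifold for the $L^2$-metric. The vectors $\iota_vF$ are parallel.
They generate the translations and the circle which changes the framing. The
quotient by this circle is $N_n=\R^3\times M_n^0$, and
$\pi_1(M_n^0)=\Z/n$.

We use the following theorem of Taubes (\cite{Taubes}; see
\cite[Proposition~3.8]{AH}). Every sequence in $N_n$ has a subsequence for which
there are sequences of points $y_0,\dots,y_j\in\R^3$, with mutual distances
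tending to infinity, such that the translates by $-y_i$ converge smoothly on
compact sets, modulo gauge, to monopoles of charges $n_i\ge1$ with
$\sum n_i=n$. We then say that the subsequence \emph{converges to the clusters}
given by these limits.

Let $Z$ be the zero set of $\Phi$ and $\rho:=1+\operatorname{dist}(\cdot,Z)$.
Unless stated otherwise, the constants $C,c>0$ and those in the symbol $O$ depend
only on $n$.

\begin{lem}
\label{lem:core}
The curvature $F$ and its derivatives are uniformly bounded. They and $1-|\Phi|$
tend to zero uniformly as $\rho\to\infty$. The ball of radius $C$ about any point
of $Z$ contains energy at least $c$. There are $n$ points of $Z$, not necessarily
distinct, such that $Z$ lies within distance $C$ of them.
\end{lem}

\begin{proof}
It suffices to check this along a sequence converging to clusters. As
$\sum n_i=n$, the energy outside large balls about the $y_i$ is small. So $F$ and
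its derivatives are small there by elliptic regularity, and so is
$1-|\Phi|^2=\frac1{2\pi}|x|^{-1}*|d_A\Phi|^2$. Each of these balls meets $Z$,
because $\Phi$ has degree $n_i\ne0$ on its boundary.
\end{proof}

We call $n$ such points \emph{centres} of the monopole.

\subsection{Decay estimates}

The following lemma is a uniform version of the estimates
in~\cite[Chapter~IV]{JT}.

\begin{lem}
\label{lem:decay}
\begin{enumerate}
\item If $\cD a=0$ and $a$ tends to zero at infinity, then
$$\rho^2|a|+\rho^3|\nabla a|+e^{\rho/2}|[\Phi,a]|\le C\sup|a|.$$
This applies to all $a\in\cT$, for which $\sup|a|\le C\|a\|$, and in particular to
$\iota_vF$.
\item If $|u|\le e^{-\rho/4}$, then $a:=\cD^*\Delta^{-1}u$ satisfies
$\rho^2|a|+e^{\rho/4}|[\Phi,a]|\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth function $\zeta$ which is constant near $0$ and equals $t$ for
$t\ge\frac12$. Put $\hat\Phi:=\zeta'(|\Phi|)\Phi/|\Phi|$. Let $\rho_0$ be large. On
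$\{\rho\ge\rho_0\}$ we have
$|\nabla\hat\Phi|+|\Delta\hat\Phi|\le C|[\hat\Phi,F]|$, since $\Delta\Phi=0$. For
any section $s$, the section $[\hat\Phi,s]$ is orthogonal to $\Phi$. So Kato's
inequality gives on this set
$$\bigl(\Delta+\tfrac34\bigr)\bigl|[\hat\Phi,s]\bigr|\le
\bigl|[\hat\Phi,\Delta s]\bigr|+C\bigl|[\hat\Phi,F]\bigr|\,(|s|+|\nabla s|).$$
If $\cD a=0$, then
$|[\hat\Phi,\Delta a]|\le C(|F|\,|[\hat\Phi,a]|+|[\hat\Phi,F]|\,|a|)$
by~\eqref{eq:weitz}. Taking $s=F$ and using that $F$ and $\nabla F$ are small, we
get $(\Delta+\frac12)|[\hat\Phi,F]|\le0$.

For $0<\epsilon\le\frac12$, the sum $b$ of the functions $e^{-\epsilon|x-y|}$ over
the centres $y$ is comparable to $e^{-\epsilon\rho}$, and
$(\Delta+\frac12)b\ge\frac14b$. The maximum principle first gives
$[\hat\Phi,F]=O(e^{-\rho/2})$. It then gives the exponential bounds for
$[\hat\Phi,a]$ in (1) and for $[\hat\Phi,\Delta^{-1}u]$ in (2). By interior
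estimates, their first derivatives obey the same bounds.

In both cases the real one-form $\ell:=\langle\hat\Phi,a\rangle$ tends to zero at
infinity, and $\cD_0\ell$ decays exponentially in $\rho$. In (1) so does the
derivative of $\cD_0\ell$. Convolution with the fundamental solution gives the
remaining bounds.
\end{proof}

\subsection{The curvature}

Let $R$ be the curvature tensor of $M_n$, and write
$(u,u'):=\int\langle u,\Delta^{-1}u'\rangle$. As for any hyperk\"ahler quotient of
a flat space (see~\cite{Bcurv}), the formulas of Gauss and O'Neill give
$$R(a,b,b,a)=3\bigl(m_0(a,b),m_0(a,b)\bigr)+\sum_{i=1}^3
\Bigl[\bigl(m_i(a,a),m_i(b,b)\bigr)-\bigl(m_i(a,b),m_i(a,b)\bigr)\Bigr].$$
The holomorphic sectional curvature, which determines $R$, is therefore
\begin{equation}
\label{eq:hol}
R(a,Ia,Ia,a)=\sum_{i=1}^3e_i\bigl(m_i(a,a),m_i(a,a)\bigr),\qquad
(e_1,e_2,e_3)=(-2,-2,4).
\end{equation}

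\begin{lem}
\label{lem:limit}
The tensor $R$ is bounded. Along a sequence converging to clusters, $\cT$
converges to the orthogonal sum $\bigoplus\cT_i$ of their tangent spaces, and $R$
converges to the sum of their curvature tensors.
\end{lem}

\begin{proof}
Unit vectors of $\cT$ subconverge smoothly near each $y_i$. By
Lemma~\ref{lem:decay} no $L^2$-norm is lost, and $4n=\sum4n_i$. Since
$m_i(a,a)=O(e^{-\rho/2})$, the statements on $R$ follow from~\eqref{eq:hol}.
\end{proof}

Although $R$ does not decay, it is small on the vectors which move one part of a
monopole against the rest.

\begin{prop}
\label{prop:V}
Let $Z=Z'\sqcup Z''$, where the distance $r$ of $Z'$ and $Z''$ is large. Let
$\chi$ be $1$ within distance $r/4$ of $Z'$ and $0$ beyond distance $r/2$, with
$\nabla^k\chi=O(r^{-k})$. Then there are vectors $V^v\in\cT$, linear in
$v\in\R^4$ and forming a quaternionic line, such that for $|v|=1$
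$$\|V^v-\chi\iota_vF\|\le Cr^{-1/2},\qquad
\sup|V^v-\chi\iota_vF|\le Cr^{-7/4},\qquad
|R(V^v,\cdot,\cdot,\cdot)|\le Cr^{-7/4}.$$
\end{prop}

\begin{proof}
Put $b:=\chi\iota_vF$. The support $S$ of $d\chi$ has volume $O(r^3)$, and $\rho$
is comparable to $r$ on it. So $\cD b$ is $O(r^{-3})$ and supported in $S$. Let
$\beta$ be the decaying solution of
$\cD_0\beta=-\langle\cD b,\Phi\rangle/|\Phi|^2$. Then $\beta=O((r+\rho)^{-2})$,
and
$$u:=\cD(b+\beta\Phi)=O\bigl((r+\rho)^{-2}\rho^{-2}\bigr).$$
It follows that $\int|u|=O(r^{-1})$, and that $\Delta^{-1}u$ and its derivative
are $O(r^{-2}\log r)$. We set $V^v:=b+\beta\Phi-\cD^*\Delta^{-1}u$. The
construction commutes with the quaternions. The first two estimates follow, the
second one even with $r^{-2}\log r$.

Let $a\in\cT$ be a unit vector and $\psi_i:=\Delta^{-1}m_i(a,a)=O(\rho^{-1})$.
Differentiating~\eqref{eq:hol} gives
$$R(V^v,Ia,Ia,a)=\sum_ie_i\int\langle\psi_i,m_i(V^v,a)\rangle.$$
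We have $|m_i(V^v-b,a)|\le C\min(r^{-2}\log r,e^{-\rho/2})$. Replacing $V^v$ by $b$
thus changes the right hand side by $O(r^{-2}\log^4r)$. By~\eqref{eq:weitz},
applied to $I_ia$,
$$2m_i(b,a)=\Delta\bigl(\chi\cdot(I_ia)(v)\bigr)+O(r^{-4}),$$
with the error supported in $S$. Hence
$$R(V^v,Ia,Ia,a)=\frac12\int\chi\sum_ie_i\langle m_i(a,a),(I_ia)(v)\rangle
+O(r^{-2}\log^4r).$$
The integrand vanishes pointwise. Indeed, the rotations of $\R^4$ commuting with
the $I_i$ are transitive on unit vectors, so we may take $v=\partial_0$. Then each
of the three scalar products equals $2\langle a_1,[a_2,a_3]\rangle$, while
$\sum e_i=0$. Polarisation in $a$ finishes the proof.
\end{proof}

\subsection{The volume}

\begin{prop}
\label{prop:vol}
Given $n$ unit cubes in $\R^3$, the monopoles which admit centres lying in these
cubes form a subset of $N_n$ of volume at most $C$.
\end{prop}

\begin{proof}
As $N_n$ is complete and Ricci-flat, it suffices by Bishop's inequality to cover
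this subset by $C$ unit balls. The functions $\rho$ of its members agree up to a
bounded difference. Choose well separated balls of bounded radius in $\R^3$
outside of which $\rho$ is large, and let $\Omega$ be their complement. We may fix
the degrees of $\Phi$ on the boundary spheres. Let $\bA_0$ and $\bA$ be two
members. We claim that in a suitable gauge $a:=\bA-\bA_0$ satisfies
\begin{equation}
\label{eq:gauge}
\rho^2|a|+e^{\rho/2}|[\Phi_0,a]|+|\nabla a|\le C.
\end{equation}

Over $\Omega$ we can arrange $\hat\Phi=\hat\Phi_0$. Each connection is then an
abelian one plus a term $O(e^{-\rho/2})$. The curvature of the abelian connection
is $*d|\Phi|+O(e^{-\rho})$, and likewise for $\bA_0$. The difference of the two
curvatures has no flux through the spheres. So it extends to a closed two-form on
$\R^3$ with bounded derivatives. Let $\alpha$ be its coclosed decaying primitive.
Then $\ell:=\alpha+(\zeta(|\Phi|)-\zeta(|\Phi_0|))\,dx_0$ satisfies
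$\cD_0\ell=O(e^{-\rho/2})$, whence $\ell=O(\rho^{-2})$. As $\Omega$ is simply
connected, an abelian gauge transformation makes $\langle a,\hat\Phi_0\rangle=\ell$.
In bounded gauges over the balls, the identification made over $\Omega$ has bounded
derivatives near the spheres. It extends over the balls with bounded derivatives,
because $\pi_2(\SU(2))=0$. This proves~\eqref{eq:gauge}.

By the Arzel\`a-Ascoli theorem, the set~\eqref{eq:gauge} is covered by $C(\delta)$
sets of diameter $\delta$ in the norm
$$\|a\|_*:=\sup\bigl(\rho^{7/4}|a|+e^{\rho/4}|[\Phi_0,a]|\bigr),$$
which dominates the $L^2$-norm. So let $\bA$ and $\bA+a$ be two members in such
gauges, with $\|a\|_*\le\delta$. Put
$Q(b):=\frac12(0,m_1(b,b),m_2(b,b),m_3(b,b))$, so that
$|Q(b)|\le C\|b\|_*^2e^{-\rho/4}$. For $\tau\in[0,1]$ and
$b=\tau a+\cD^*\Delta^{-1}u$, the connection $\bA+b$ is a monopole if
$$u=Q(b)-\tau Q(a).$$
By Lemma~\ref{lem:decay}(2) and the contraction principle in the norm
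$\sup e^{\rho/4}|u|$, this equation has a unique small solution when $\delta$ is
small. It vanishes for $\tau=0,1$, and $\|\partial_\tau b\|_*\le C\delta$. Hence
the two monopoles have distance at most $C\delta$ in $N_n$.
\end{proof}

\section{Rozansky-Witten invariants}
\label{sec:rw}

\subsection{Definition}

Let $M$ be a hyperk\"ahler manifold of dimension $4k$, with holomorphic symplectic
form $\sigma$ and $E:=T^{1,0}M$. Identifying $\bar E$ with $E$, we view its
curvature as a symmetric quartic form on $E$. Let $\Gamma$ be a closed Jacobi
diagram, that is, a vertex-oriented trivalent graph, with $2k$ vertices. We assign
a copy of the curvature to each vertex and contract three of its indices along the
edges by means of $\sigma$. Skew-symmetrising the $2k$ remaining indices gives a
$(0,2k)$-form. Its product with $\sigma^k$ is, up to a constant, the integrand of
$b_\Gamma(M)$.

We take the constant and the notation from~\cite{NW}. Thus $-\tilde w_{2i}$ is the
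wheel with $2i$ legs, and the \emph{closed polywheel}
$\scal{\tilde w_{2k_1}\cdots\tilde w_{2k_r}}$ is the sum over all ways of joining
the legs in pairs. Its integrand is the Chern-Weil form $s_{2k_1}\cdots s_{2k_r}$
of the Levi-Civita connection, where $s_{2i}=(2i)!\,\mathrm{ch}_{2i}$. This is an
identity of linear algebra at each point (see~\cite{Sawon,HS}), so it does not
require compactness.

\subsection{Convergence}

Given a monopole, join its $n$ centres by a tree of least total length. For an
edge $e$, let $r_e$ be one plus its length. Removing $e$ divides the centres into
two sets whose distance is the length of $e$. If $e$ is longer than a large
constant, Proposition~\ref{prop:V} therefore gives a function $\chi_e$ and vectors
$V_e^0,\dots,V_e^3$, belonging to $v=\partial_0,\dots,\partial_3$.

The Gram matrix of these vectors together with the $\iota_iF:=\iota_{\partial_i}F$
is bounded above and below. Indeed,
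$\langle\iota_iF,\iota_jF\rangle=\delta_{ij}|d_A\Phi|^2$ pointwise. Near each
component of the tree without its long edges there is energy at least $c$, and $1$
and the $\chi_e$ are linearly independent as functions on these components. We
complete the vectors to a basis of $\cT$ by orthonormal quaternionic quadruples
$V_e^i$, indexed by the short edges. We call the result an \emph{adapted basis}.
For all edges,
\begin{equation}
\label{eq:Rdecay}
|R(V_e^i,\cdot,\cdot,\cdot)|\le Cr_e^{-7/4}.
\end{equation}

\begin{thm}
\label{thm:conv}
For every closed Jacobi diagram $\Gamma$ with $2n-2$ vertices, the integral
$b_\Gamma(M_n^0)$ converges absolutely.
\end{thm}

\begin{proof}
An adapted basis gives a basis of $E$ with two vectors for each edge. Each of them
is inserted into a different copy of the curvature. So the integrand is bounded by
$C\prod_er_e^{-7/2}$. By Proposition~\ref{prop:vol}, the integral of its absolute
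value is bounded by a sum over the trees and over the positions of the centres in
a lattice, modulo translation. This sum is at most
$C\bigl(\sum_{x\in\Z^3}(1+|x|)^{-7/2}\bigr)^{n-1}$.
\end{proof}

\section{Calculation for the monopole spaces}

\subsection{Rotation about an axis}

Let $W_n=\C\times M_n^0$ be the quotient of $N_n$ by the translations along the
$x_3$-axis. It is K\"ahler for $I$, with K\"ahler form $\omega$. We regard forms on
$W_n$ as forms on $\cT$ which vanish on $\iota_0F$ and $\iota_3F$. The rotation
$\xi=x_1\partial_2-x_2\partial_1$ induces a circle action on $W_n$ and on $\cT$.
Let $X$ be its generator.

By Donaldson's theorem (\cite{Donaldson}; see~\cite[Chapter~2]{AH}), $W_n$ is the
space of pairs of coprime polynomials $(p,q)$, with $q$ monic of degree $n$ and
$\deg p<n$, modulo scaling of $p$. The circle rotates the variable. So there is
exactly one fixed point $o=(1,z^n)$, and its tangent weights are
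\begin{equation}
\label{eq:weights}
1,2,\dots,n,\quad-1,-2,\dots,-(n-1).
\end{equation}

For $s\ge1$, let $W_n(s)$ be the set of monopoles for which $Z$ lies within
distance $s$ of the axis. For sequences in $W_n(s)$ we take the points $y_i$ on the
axis and number them upwards.

\begin{lem}
\label{lem:rot}
The endomorphism $\nabla X$ of $\cT$ is bounded on $W_n$, and $X$ is bounded on
each $W_n(s)$. Along a sequence in $W_n(s)$ converging to clusters, $\nabla X$
converges to $\bigoplus\nabla X_i$, and $X$ converges to
$$(X_i-c_i\,d_A\Phi_i)_i,\qquad c_i:=\sum_{l<i}n_l-\sum_{l>i}n_l.$$
\end{lem}

\begin{proof}
Write $\zeta(|\Phi|)=1-|x|^{-1}*\nu$. Since
$\Delta|\Phi|=-|\Phi||\nabla\hat\Phi|^2$ for large $\rho$, we have
$\nu=O(e^{-\rho/2})$. Further, $\int\nu=n$. The bounded function
$h:=(x_3/|x|)*\nu$ satisfies $\Delta h=2\partial_3\zeta(|\Phi|)$. Thus
$\Delta(h\hat\Phi)=2\nabla_3\Phi+O(e^{-\rho/2})$, and there is a solution of
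$$\Delta\psi=2\nabla_3\Phi=d_\bA^*(\iota_\xi F)\qquad\text{with}\quad
\psi=h\hat\Phi+O(\rho^{-1}).$$
The one-form $\iota_\xi F-d_\bA\psi$ is annihilated by $\cD$ and tends to zero at
infinity. By Lemma~\ref{lem:decay} it lies in $\cT$, with norm bounded on $W_n(s)$.
It is orthogonal to $\iota_0F$ and $\iota_3F$. For the first summand this holds
pointwise. For the second one it follows by partial integration, as
$h\sim nx_3/|x|$ is odd at infinity and $d_A\Phi$ is radial to leading order. So
$X=\iota_\xi F-d_\bA\psi$.

The flow of $X$ changes $a\in\cT$ at the rate
$\nabla_\xi a+a\circ\nabla\xi+[\psi,a]$, and $\nabla_aX$ is the projection of this
to $\cT$. By the Clifford relations and $\cD a=0$, we have
$\nabla_va=\cD^*(\gamma(v)a)$ for constant $v$, where $\gamma$ is a multiple of the
symbol of $\cD$. Hence $\nabla_\xi a-\cD^*(\gamma(\xi)a)$ is a constant matrix
applied to $a$. We obtain, with a constant matrix $K$,
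$$\langle\nabla_aX,b\rangle=\int\langle Ka+[\psi,a],b\rangle\qquad(a,b\in\cT).$$
This is bounded. Taking $v=\partial_0$, we also see that
$\int\langle[\Phi,a],b\rangle=0$.

Near the $i$-th cluster, $h$ converges to $h_i+c_i$. So $\psi$ converges to
$\psi_i+c_i\Phi_i$, because the difference is annihilated by $\Delta$ and tends to
zero at infinity. Both limits now follow, with dominated convergence from
Lemma~\ref{lem:decay}.
\end{proof}

We need functions which measure the size of a monopole. Let $w\ge0$ be a smooth
function of $|\Phi|^2$ which is positive for $\Phi=0$ and vanishes for
$|\Phi|\ge\frac12$. Its support lies within distance $C$ of $Z$, and it has mass at
least $c$ near each point of $Z$. Fix $N\ge n$, on which the constants may now
depend, and set
$$z_k:=\int(x_1+ix_2)^kw\quad(1\le k\le N),\qquad
f^2:=1+\frac12\iint(x_3-x_3')^2w(x)w(x').$$
The map $z=(z_k)\colon W_n\to\C^N$ is equivariant for the weights $1,\dots,N$. On
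each $W_n(s)$, the function $f$ is comparable to $\max(1,r_e)$, the maximum being
over all edges.

If $|z_k|\le s^k$ for all $k$, the monopole lies in $W_n(Cs)$. Otherwise, project
the measure $w\,dx$ to $\C$ and rescale. In the limit we would get a positive
measure on at most $n$ points, not all equal to $0$, whose moments of orders
$1,\dots,n$ vanish. This is impossible by Vandermonde's determinant. The same
argument applies to the sum of the maps $z$ on
$$W_\bn:=W_{n_0}\times\dots\times W_{n_j},\qquad
\bn=(n_0,\dots,n_j),\quad\textstyle\sum n_i=n.$$

\begin{lem}
\label{lem:mu}
For a suitable sign $\varpi=\pm\omega$ there is a function $\mu$ with
$d_X(\varpi-\mu)=0$ and $\mu\ge cf-C$ on $W_n(s)$. Further, $|X|\ge c$ on $W_n(s)$
wherever $f$ is large. Here the constants depend on $s$.
\end{lem}

\begin{proof}
A moment map exists as $H^1(W_n,\R)=0$. Let $f$ be large. Split $Z$ at its largest
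vertical gap, which is at least $cf$, and let $Z'$ be the upper part. Let
$u=\pm V^{\partial_3}$ be the vector of Proposition~\ref{prop:V} which moves $Z'$
upwards. As $\chi\iota_vF$ changes $w$ by $\chi\partial_vw$, we have
$$dz(u)=O(f^{-7/4}),\qquad c\le df(u)\le C.$$
Since $I\iota_3F=\pm d_A\Phi$, Lemma~\ref{lem:rot} shows that $\omega(X,u)$ is
asymptotic, up to a fixed sign, to $4\pi\sum c_in_i$. The sum is over the clusters
in $Z'$, and it equals the product of the charges of $Z'$ and $Z''$. So
$|X|\ge c$, and $d\mu(u)\ge c$ for the right choice of sign.

Let $\epsilon$ be small and $B$ so large that $|z|\le B$ on $W_n(s)$. Minimise
$\mu-\epsilon f$ on the compact set $\{|z|^2-f^{-1/2}\le B^2,\ f\le T\}$. Where $f$
is large, the vector $-u$ strictly decreases $f$, $|z|^2-f^{-1/2}$ and
$\mu-\epsilon f$. So the minimum is attained in a compact set which does not depend
on $T$.
\end{proof}

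\subsection{Equivariant integrals}

The rotation acts on $\sigma$ with weight one. After subtracting the scalar which
corresponds to the weight $\frac12$, the equivariant curvature of $(\cT,I)$
therefore takes values in $\mathfrak{sp}(n)$. Let $\pm x_1,\dots,\pm x_n$ be its
Chern roots, and let
$$\phi:=\prod_{k=1}^nG(x_k^2).$$
This is a $d_X$-closed form, and each of its coefficients with respect to the
$g_j$ is a polynomial in $R$ and $\nabla X$. All estimates below are meant for one
coefficient at a time. The bundle $\cT$ has the weights~\eqref{eq:weights} and $0$
at $o$, so $\phi(o)=p_n$. We write $\phi^0$ for the analogous form of the tangent
bundle of $M_n^0$. Then $\phi=G(\frac14)\phi^0$.

Call a form on $W_n(s)$ \emph{tame} if it is bounded with respect to the scalar
products in which an adapted basis is orthogonal, with lengths
$$|\iota_1F|=|\iota_2F|=s^{-1},\qquad|V_e^0|=|V_e^3|=r_e^{-7/8},\qquad
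|V_e^1|=|V_e^2|=s^{-1}+r_e^{-7/8}.$$
Products of tame forms are tame. By~\eqref{eq:Rdecay} and Lemma~\ref{lem:rot}, the
form $\phi$ is tame. By Proposition~\ref{prop:V}, so are $s^{-k}z_k$ and
$s^{-k}dz_k$. These bounds are uniform in $s$. For fixed $s$, the form $d\log f$ is
tame as well.

A tame form of top degree has density at most
$$Cs^{-2}\prod_er_e^{-7/4}\bigl(s^{-2}+r_e^{-7/4}\bigr).$$
The first centre ranges over a disc of radius $s$, and each edge over a cylinder of
radius $2s$. By Proposition~\ref{prop:vol} the form is therefore integrable, and
\begin{equation}
\label{eq:tail}
\text{the set where some $r_e\ge L$ contributes $O(L^{-1/2})$, uniformly in $s$.}
\end{equation}
If $\eta$ and $d\eta$ are tame and supported in $W_n(s)$, then $\int d\eta=0$. To
see this, multiply $\eta$ by a cut-off function of $\log f-T$ and let $T\to\infty$.
The same holds on the products $W_\bn$.

\begin{prop}
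\label{prop:J}
Let $P$ be a cut-off form on $\C^N$. Then
$$J_n:=\int_{W_n}\phi\wedge z^*P=G(\tfrac14)\int_{M_n^0}\phi^0.$$
On $W_\bn$, the product $\eta_\bn$ of the forms $\phi$ of the factors and of the
pull-back of $P$ by the sum of their maps $z$ has the integral
$J_{n_0}\cdots J_{n_j}$.
\end{prop}

\begin{proof}
By the above, $J_n$ converges and does not depend on $P$. So we may replace $z_k$
by $s^{-k}z_k$ and let $s\to\infty$. By~\eqref{eq:tail} it suffices to consider
$\C\times Q$ with $Q\subseteq M_n^0$ compact. Write the coordinate on $\C$ as $sy$.
Then $s^{-k}z_k$ converges with its derivative to $\bar wy^k$, where
$\bar w=\int w$ is a positive function on $Q$. The pull-back of $P$ by this limit is
an even form in $dy$, $d\bar y$ and $d\bar w$, so its integral over $\C$ is a
function on $Q$. This function is $1$ by the localisation formula. This proves the
first claim.

For the second one, pull $P$ back to $(\C^N)^{j+1}$ by the sum, and multiply by a
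cut-off form which is $1$ on a large ball. This gives a cut-off form and does not
change $\eta_\bn$. We may replace it by the product of $j+1$ copies of $P$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}
\label{prop:rec}
There are real numbers $k_\bn$, independent of $G$, such that
$$\frac{(-1)^{n-1}p_n}{n!\,(n-1)!}=J_n+\sum_{j\ge1}\
\sum_{n_0+\dots+n_j=n}k_\bn\,J_{n_0}\cdots J_{n_j}.$$
\end{prop}

\begin{proof}
The form $\eta:=\phi\wedge z^*P$ is supported in some $W_n(s)$. For $t>0$, the
$d_X$-closed form $\alpha:=\eta\,e^{t(\varpi-\mu)}$ decays exponentially in $f$ by
Lemma~\ref{lem:mu}. By Lemmas~\ref{lem:rot} and~\ref{lem:mu}, so does its primitive
$\alpha\,\theta/d_X\theta$. The volume grows polynomially. Hence the localisation
formula applies, and with $z(o)=0$ it gives
\begin{equation}
\label{eq:DH}
e^{-t\mu(o)}\,\frac{(-1)^{n-1}p_n}{n!\,(n-1)!}=\sum_{j\ge0}E_j(t),\qquad
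E_j(t):=\frac{t^j}{j!}\int_{W_n}e^{-t\mu}\,\eta\wedge\varpi^j.
\end{equation}
We let $t\to0$. By dominated convergence, $E_0(t)\to J_n$. Now let $j\ge1$.

We first determine which monopoles contribute. Order the numbers $r_e$ as
$r_1\ge\dots\ge r_{n-1}$. The form $\varpi^j$ takes up $2j$ vectors of an adapted
basis, and $\eta$ takes the others. So the integrand of $E_j(t)$ is bounded by
\begin{equation}
\label{eq:bound}
Ct^je^{-ctr_1}\prod_{i>j}r_i^{-7/4}.
\end{equation}
By Proposition~\ref{prop:vol}, the part of $W_n(s)$ where each $r_i$ lies in a given
unit interval has bounded volume. It follows that $E_j(t)\to0$ for $j\ge n$. For
$j<n$, the integral of~\eqref{eq:bound} is bounded. The set $\{r_j\le T\}$
contributes $O(tT)$ to it, and the set $\{r_{j+1}\ge L\}$, which is empty for
$j=n-1$, contributes $O(L^{-3/4})$. For fixed $L$ and $T\to\infty$, the remaining
monopoles subconverge to exactly $j+1$ clusters. The limits lie in a compact subset
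of the union of the $W_\bn$.

Next we construct an approximate projection to $W_\bn$. Let $Q\subseteq W_\bn$ be
open, connected and relatively compact, and choose $1\ll l\ll T$. Let
$U\subseteq W_n$ be the open set defined as follows. The support of $w$ consists of
$j+1$ parts of charges $n_0,\dots,n_j$. The $i$-th part lies at distance less than
$l$ from $(0,0,y_i)$, where $y_i$ is its mean height with respect to $w$. Finally,
$y_i-y_{i-1}>T$.

The limits of the $i$-th part, translated by $-y_i$, lie in a compact subset of
$N_{n_i}$. Traces of holonomies of $\bA$ separate the points and the tangent vectors
of $N_{n_i}$. So finitely many of them embed a neighbourhood of this compact set
into a Euclidean space. For a point of $U$, we evaluate the same traces on its
translate by $-y_i$, retract onto the image of the embedding, and project to
$W_{n_i}$. For large $T$ this defines a smooth map
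$$\pi\colon U\to W_\bn.$$
When all differences $y_i-y_{i-1}$ tend to infinity, $\pi$ approaches the limit in
the sense of clusters. By Lemma~\ref{lem:limit}, $d\pi$ approaches the projection of
$\bigoplus\cT_i$ onto $TW_\bn$. By Lemmas~\ref{lem:limit} and~\ref{lem:rot}, the
difference $\eta-\pi^*\eta_\bn$ tends to zero uniformly. If $l$ and then $T$ are
large, $\pi^{-1}(\bar Q)$ stays away from that part of the boundary of $U$ where
the distance $l$ is reached.

Let $\vartheta$ be a product of step functions of the $y_i-y_{i-1}$, rising from $0$
at $T+1$ to $1$ at $T+2$. For a form $\beta$ of top degree with compact support in
$Q$, we put
$$\Lambda_t(\beta):=\frac{t^j}{j!}\int_U\vartheta\,e^{-t\mu}\,
\pi^*\beta\wedge\varpi^j.$$
This is bounded as $t\to0$. If $\beta=d\beta'$ with $\beta'$ compactly supported in
$Q$, then $\Lambda_t(\beta)=O(t)$ by Stokes' theorem. Indeed, $d\mu$ is bounded, and
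$r_j$ is bounded on the support of $d\vartheta$. Now the top cohomology of $Q$ with
compact support is one-dimensional. Hence
$$\Lambda_t(\beta)=k_\bn(t)\int_{W_\bn}\beta+O(t),$$
where $k_\bn(t):=\Lambda_t(\beta_0)$ for a fixed form $\beta_0$ of integral one.
Enlarging $Q$ or changing $\pi$ alters $k_\bn(t)$ only by $o(1)$.

We pass to a sequence $t\to0$ along which all $k_\bn(t)$ converge, to limits
$k_\bn$. We take for $\beta$ the top component of $\eta_\bn$, multiplied by a
compactly supported function which is $1$ on a large compact set. Letting this set
and $L$ grow, we find that $E_j(t)$ converges to $\sum_\bn k_\bn\int\eta_\bn$. The
claim follows from~\eqref{eq:DH} and Proposition~\ref{prop:J}.
\end{proof}

\begin{thm}
\label{thm:main}
Let $\pm x_1,\dots,\pm x_{n-1}$ be the Chern roots of the Levi-Civita connection of
$M_n^0$. For every homogeneous symmetric polynomial $S$ of degree $n-1$,
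$$\int_{M_n^0}S(x_1^2,\dots,x_{n-1}^2)=\frac{(-1)^{n-1}}{n^2}\,
S\Bigl(4\sin^2\frac\pi n,\dots,4\sin^2\frac{(n-1)\pi}n\Bigr).$$
Equivalently, for positive integers with $k_1+\dots+k_r=n-1$,
$$b_{\scal{\tilde w_{2k_1}\cdots\tilde w_{2k_r}}}(M_n^0)
=(-1)^{n-1}\,2^r\,n^{r-2}\prod_{i=1}^r\binom{2k_i}{k_i}.$$
\end{thm}

\begin{proof}
The component of weight $j$ of $\phi^0$ has form degree at most $4j$. Its part of
degree $4j$ is the ordinary Chern-Weil form. By Proposition~\ref{prop:J}, the series
$J_n$ therefore has order at least $n-1$, and its component of weight $n-1$ is
$\int_{M_n^0}\prod_kG(x_k^2)$.

By Proposition~\ref{prop:rec} and induction, $J_n$ is a real linear combination of
the products $p_{n_0}\cdots p_{n_j}$, in which $p_n$ has the coefficient
$(-1)^{n-1}n/n!^2$. Proposition~\ref{prop:unique} gives $J_n=(-1)^{n-1}nL_n$. Now we
use Lemma~\ref{lem:toda} and compare the coefficients of the monomials in the $g_j$.
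This proves the first formula for all monomial symmetric polynomials. The second one
is the case of products of power sums, since $s_{2k}=2\sum_ix_i^{2k}$.
\end{proof}

\subsection{Some explicit calculations}

The $k$-th elementary symmetric function of the numbers $4\sin^2(\pi i/n)$ is
$\frac{2n}{2n-k}\binom{2n-k}k$ for $k<n$, as one reads off from the Chebyshev
polynomials. So we have:

\begin{cor}
For positive integers with $k_1+\dots+k_r=n-1$,
$$\int_{M_n^0}c_{2k_1}\cdots c_{2k_r}
=\frac1{n^2}\prod_{i=1}^r\frac{2n}{2n-k_i}\binom{2n-k_i}{k_i}>0.$$
In particular, the Euler form of $M_n^0$ has integral $1$.
\end{cor}

This is the Euler characteristic of $M_n^0$, which has the rational cohomology of a
point~\cite{SS}. On the universal cover, all numbers have to be multiplied by $n$.
The first values are the following.

\begin{center}
\begin{tabular}{r|c|r|c|r}
$n$ & form & integral & form & integral\\
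\hline\hline
2 & $c_2$ & 1 & $s_2$ & $-2$\\
\hline
3 & $c_2^2$ & 4 & $s_2^2$ & 16\\
  & $c_4$ & 1 & $s_4$ & 4\\
\hline
4 & $c_2^3$ & 32 & $s_2^3$ & $-256$\\
  & $c_2c_4$ & 10 & $s_2s_4$ & $-48$\\
  & $c_6$ & 1 & $s_6$ & $-10$
\end{tabular}
\end{center}

The first line agrees with the known value for the Atiyah-Hitchin manifold, which is
$\frac1{24}$ of that for a K3 surface.

We finally turn to the Casson invariants. Let $h$ be an orientation preserving
diffeomorphism of a closed surface of genus $g$, for instance the monodromy of a
fibred knot. Put $\mathsf A(t):=t^{-g}\det(t-h_*)$, where $h_*$ acts on the first
homology, and assume $\mathsf A(1)\ne0$. For $d$ prime to $n$, C.~Frohman's
$\SU(n)$ Casson invariant $\lambda_{n,d}(h)$ is the Lefschetz number of $h$ on the
moduli space of stable bundles of rank $n$ with fixed determinant of degree $d$
(see~\cite{Frohman,BN}). In Rozansky-Witten theory, the Alexander polynomial enters
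through the form $\prod_k\mathsf A(e^{x_k})$ (see~\cite{HT}). We therefore specialise
the $g_j$ by $G(x^2)=\mathsf A(e^x)/\mathsf A(1)$.

\begin{cor}
\label{cor:casson}
The number $\lambda_{n,d}(h)/\mathsf A(1)^{n-1}$ is a polynomial of weight $n-1$ in
the $g_j$, which does not depend on $h$ or $g$. For every $d$, its component of
highest weight is
$$(-1)^{n-1}\int_{M_n^0}\prod_{k=1}^{n-1}G(x_k^2).$$
\end{cor}

\begin{proof}
Let $\mathsf L(s)$ be the sum of $(-s)^i$ times the trace of $h$ on the $i$-th
cohomology group of the moduli space. The recursion of Atiyah and Bott holds
equivariantly~\cite{Frohman}. Its solution by D.~Zagier (\cite{Zagier}; see
also~\cite{BN}) reads
$$Z_1\mathsf L=\sum_{n_0+\dots+n_j=n}
\frac{(-1)^js^{e}\,Z_{n_0}\cdots Z_{n_j}}{\prod_{i=1}^j(1-s^{2n_{i-1}+2n_i})},\qquad
Z_m=\frac{\prod_{k=1}^m\det(1-s^{2k-1}h_*)}
{(1-s^{2m})\prod_{k=1}^{m-1}(1-s^{2k})^2}.$$
Here $e-2g\sum_{i<l}n_in_l$ depends only on $\bn$ and $d$. Put
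$s=\exp(\epsilon/2)$, and let $p_m(\epsilon)$ arise from $p_m$ by replacing each
$g_j$ with $\epsilon^{2j}g_j$. The formula becomes
$$\epsilon^{2n-2}\,s^{g(1-n^2)}\,p_1(\epsilon)\,\frac{\mathsf L(s)}{\mathsf A(1)^{n-1}}
=\sum_\bn u_\bn(\epsilon)\,p_{n_0}(\epsilon)\cdots p_{n_j}(\epsilon).$$
The power series $u_\bn$ do not depend on $h$ or $g$, and $u_{(n)}(0)=n/n!^2$.

The coefficient of $\epsilon^{2i}$ on the right is a polynomial of weight at most
$i$. Its component of weight $i$ is that of
$J:=\sum u_\bn(0)p_{n_0}\cdots p_{n_j}$. For $i<n-1$ this polynomial vanishes for all
$h$. So it vanishes identically, since every monic reciprocal integer polynomial of
even degree is the characteristic polynomial of some $h_*$. Hence $J=nL_n$ by
Proposition~\ref{prop:unique}. The coefficient of $\epsilon^{2n-2}$ and
Theorem~\ref{thm:main} give the claim.
\end{proof}

\end{document}
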